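\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\form}{\mathcal{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\meas}{meas}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A short proof of supercritical discrete restriction for Birch's hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the discrete restriction theorem of Cook, Hughes and Palsson for positive definite forms in many variables, in a larger range of exponents.
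The proof combines one interpolation with a level set bound for Weyl sums.
A suitable weight makes this bound free of logarithmic losses, so that no major arc approximation is needed.
\end{abstract}

\maketitle

% ---
\section{Introduction}
% ---

Let $\form\in\Z[x_1,\dots,x_d]$ be a positive definite form of degree $k\geq2$.
This paper is about the $L^p$ norms of trigonometric polynomials whose frequencies lie on a level set of $\form$.
For $\lambda\in\N$ and $a:\Z^d\to\C$ these are given by the extension operator
\[
E_\lambda a(\xi):=\sum_{x\in\Z^d:\ \form(x)=\lambda}a(x)e(x\cdot\xi),\qquad \xi\in\T^d.
\]
We measure the non-degeneracy of $\form$ by the parameters
\[
B:=d-\dim\{x\in\C^d:\nabla\form(x)=0\}
\qquad\text{and}\qquad
\kappa:=\frac{B}{(k-1)2^{k-1}}.
\]
The form is called \emph{regular} if $B>(k-1)2^k$, that is, if $\kappa>2$.
Under this condition Birch \cite{Birch} obtained an asymptotic formula for the number of integer solutions to $\form(x)=\lambda$.
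Cook, Hughes and Palsson proposed the following bound.

\begin{conjecture}[\cite{CHP}]\label{conjecture}
If $d>2k$ and $1\le p\le\infty$, then
\begin{equation}\label{eq:conjecture}
\|E_\lambda a\|_{L^p(\T^d)}\lesssim_{\form,p,\epsilon}\lambda^{\epsilon}\bigl(1+\lambda^{\frac{d-k}{2k}-\frac{d}{kp}}\bigr)\|a\|_{\ell^2(\Z^d)}
\end{equation}
for every $\epsilon>0$. When $k\geq3$ the same is true with $\epsilon=0$.
\end{conjecture}

For the sphere this problem goes back to Bourgain \cite{Bourgain}; see \cite{BD:sphere,BD} for later results with $\epsilon>0$.
Pezzi \cite{Pezzi} recently obtained the spherical estimate with $\epsilon=0$ for $d\geq5$ and $p>2d/(d-4)$.
For a general regular form of degree $k\geq 2$, the main theorem of Cook, Hughes and Palsson \cite[Theorem~1]{CHP} gives \eqref{eq:conjecture} with $\epsilon=0$ when
\begin{equation}\label{eq:oldrange}
p>2+\frac{2k}{\gamma_\form}=2+\frac{24k^2}{\kappa-2},
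\qquad\text{where}\quad
\gamma_\form:=\frac1{6k}\Bigl(\frac{\kappa}{2}-1\Bigr).
\end{equation}
We reprove their theorem in the following stronger form.

\begin{theorem}\label{theorem:main}
Suppose that the integral form $\form$ of degree $k\geq2$ is regular and positive definite, and that $2+\frac{4}{\kappa-2}<p\le\infty$.
Then, for all $\lambda\in\N$ and $a\in\ell^2(\Z^d)$,
\[
\|E_\lambda a\|_{L^p(\T^d)}\lesssim_{\form,p}\lambda^{\frac{d-k}{2k}-\frac{d}{kp}}\|a\|_{\ell^2(\Z^d)}.
\]
\end{theorem}

This range contains \eqref{eq:oldrange}. It appears in \cite[Theorem~3]{CHP} for the major arc part of the operator alone.
For a positive definite quadratic form we have $\kappa=d/2$, so Theorem~\ref{theorem:main} also contains the result of Pezzi quoted above.

The proof in \cite{CHP} starts from Magyar's decomposition \cite{Magyar} of the Fourier transform of the level set.
It uses bounds for complete exponential sums, the Fourier decay of the real surface measure and two dyadic decompositions, and it assembles the pieces by Bourgain's arithmetic Tomas--Stein argument.
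Magyar's results rest in turn on Birch's version of Weyl's inequality.
Of all this we keep only Weyl's inequality, and we prove the version that we need.
Beyond elementary Fourier analysis, we quote just the Riesz--Thorin theorem and two textbook facts about the dimension of a variety.

Two choices account for the saving.
First, we detect the equation $\form(x)=\lambda$ by an integral over $\alpha\in\T$, and we interpolate \emph{before} integrating.
After this it matters only how often a Weyl sum is large, and not what it looks like there.
Second, positivity lets us choose the weight in the Weyl sum.
We take a convolution of $k-1$ uniform measures and one Fej\'er kernel.
Each differencing step uses up one uniform measure, and the linear sum left at the end vanishes outside a small cube.
The usual logarithms never appear, so there is no $\epsilon$ to remove.

The individual techniques are known.
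Interpolating at a fixed time and then integrating is the standard way to run the $TT^*$ argument of \cite{Tomas} for dispersive equations; see \cite{GV}.
The sequence of differencing, shrinking and counting in Section~\ref{section:proof} is that of Davenport \cite{Davenport} and Birch \cite{Birch}, and the key step in our proof of the shrinking lemma is due to Bernert \cite{Bernert}.
Integrals of Weyl sums are estimated through their level sets by Rydin Myerson \cite{RM}.
For $k\geq3$, the more elaborate differencing of Diao and Wurzinger \cite{DW} gives related level set bounds with a better exponent and an $\epsilon$-loss; see Wang \cite[(2.19)]{Wang}.
We do not use those bounds.

\subsection{Organization of the paper}
After fixing notation in Section~\ref{section:notation}, we bound $E_\lambda$ by a moment of Weyl sums in Section~\ref{section:TS}.
In Section~\ref{section:weight} we choose the weight, state the level set bound (Theorem~\ref{theorem:levelsets}) and deduce Theorem~\ref{theorem:main}.
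Section~\ref{section:proof} contains the proof of Theorem~\ref{theorem:levelsets}.

% ---
\section{Notation}\label{section:notation}
% ---

\begin{itemize}
\item $X\lesssim Y$ and $Y\gtrsim X$ mean that $X\le CY$, where $C$ depends at most on $\form$ (hence on $d$ and $k$) and on $p$.
\item $\N=\{1,2,\dots\}$, $e(t)=e^{2\pi it}$, and $\T=\R/\Z$ has total measure one.
\item For a real vector $x$, we write $|x|$ for its maximum norm and $\|x\|$ for its distance, in that norm, to the nearest integer vector.
\item For functions on $\T^d$ we put $\langle f,g\rangle=\int f\bar g$ and $\widehat f(x)=\int f(\xi)e(-x\cdot\xi)\dd\xi$.
\item $\E$ denotes expectation, and $\E_u$ denotes expectation over $u$ alone.
\item $\partial_h=h\cdot\nabla$ is the derivative in the direction $h$.
\end{itemize}

% ---
\section{The Tomas--Stein method at a fixed time}\label{section:TS}
% ---

Let $N\in\N$, and let $w:\Z^d\to[0,\infty)$ be a weight such that
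\begin{equation}\label{eq:weight}
\sum_{x\in\Z^d}w(x)=1,\qquad w(x)\le N^{-d}\ \text{ for all }x,\qquad w(x)\gtrsim N^{-d}\ \text{ for }|x|\le N.
\end{equation}
For $\alpha\in\T$, define the Weyl sum and its supremum by
\[
S_\alpha(\xi):=\sum_{x\in\Z^d}w(x)e(\alpha\form(x)+x\cdot\xi),
\qquad
M(\alpha):=\sup_{\xi\in\T^d}|S_\alpha(\xi)|.
\]
The function $M$ is continuous and at most $1$.

\begin{lemma}\label{lemma:TS}
If $2<p\le\infty$, $\lambda\in\Z$, and $a$ is supported in $\{|x|\le N\}$, then
\[
\|E_\lambda a\|_{L^p}^2\lesssim N^{d-\frac{2d}{p}}\,\|a\|_{\ell^2}^2\int_\T M(\alpha)^{1-\frac2p}\dd\alpha.
\]
\end{lemma}

\begin{proof}
Convolution with $S_\alpha$ has norm at most $M(\alpha)$ from $L^1$ to $L^\infty$.
By Plancherel's theorem it has norm at most $N^{-d}$ on $L^2$.
So if $\|f\|_{L^{p'}}=1$, the Riesz--Thorin theorem and H\"older's inequality give
\[
|\langle S_\alpha*f,f\rangle|\le N^{-\frac{2d}p}M(\alpha)^{1-\frac2p}.
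\]
Also $\langle S_\alpha*f,f\rangle=\sum_x w(x)e(\alpha\form(x))|\widehat f(x)|^2$, and the series converges absolutely.
By the Cauchy--Schwarz inequality, the lower bound in \eqref{eq:weight} and orthogonality,
\[
|\langle E_\lambda a,f\rangle|^2
\lesssim N^d\|a\|_{\ell^2}^2\sum_{\form(x)=\lambda}w(x)|\widehat f(x)|^2
=N^d\|a\|_{\ell^2}^2\int_\T e(-\lambda\alpha)\langle S_\alpha*f,f\rangle\dd\alpha.
\]
Combine the two displays and take the supremum over $f$.
\end{proof}

% ---
\section{The weight and its Weyl sums}\label{section:weight}
% ---

Put $\eta:=1/(2dkN)$.
The tent function on $\T^d$ and its Fourier coefficients are
\[
\Phi(\xi):=\prod_{i=1}^d\max\Bigl(0,1-\frac{\|\xi_i\|}{\eta}\Bigr),
\qquad
\widehat\Phi(x)=\eta^d\prod_{i=1}^d\Bigl(\frac{\sin\pi\eta x_i}{\pi\eta x_i}\Bigr)^2,
\]
where a factor with $x_i=0$ is read as $1$.
The coefficients are non-negative and sum to $\Phi(0)=1$, so they form the distribution of a random vector $y\in\Z^d$.
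Fourier inversion gives
\begin{equation}\label{eq:fejer}
\E\,e(y\cdot\xi)=\Phi(\xi)=0\qquad\text{whenever }\|\xi\|>\eta.
\end{equation}
Let $u_1,\dots,u_{k-1}$ be uniformly distributed on $\{1,\dots,N\}^d$, independently of each other and of $y$.
From now on,
\[
w\ \text{ is the distribution of }\ y+u_1+\dots+u_{k-1}.
\]
Thus $w(x)=\E\,\widehat\Phi(x-u_1-\dots-u_{k-1})$.
This weight satisfies \eqref{eq:weight}, because $\widehat\Phi\le\eta^d$ everywhere and $\widehat\Phi(x)\geq(2/\pi)^{2d}\eta^d$ for $|x|\le kN$.

\begin{theorem}\label{theorem:levelsets}
Let $\form$ be a regular integral form of degree $k\geq2$.
With this weight, for all $N\in\N$ and $0<\delta\le1$,
\[
\meas\{\alpha\in\T:M(\alpha)>\delta\}\lesssim\delta^{-2/\kappa}N^{-k}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theorem:main} assuming Theorem~\ref{theorem:levelsets}]
The condition on $p$ says exactly that $\theta:=1-2/p$ exceeds $2/\kappa$. Hence
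\[
\int_\T M(\alpha)^\theta\dd\alpha
=\theta\int_0^1\delta^{\theta-1}\meas\{M>\delta\}\dd\delta
\lesssim N^{-k}\int_0^1\delta^{\theta-\frac2\kappa-1}\dd\delta
\lesssim N^{-k}.
\]
For $a$ supported in $\{|x|\le N\}$, Lemma~\ref{lemma:TS} now gives
\begin{equation}\label{eq:box}
\|E_\lambda a\|_{L^p}\lesssim N^{\frac{d-k}2-\frac dp}\|a\|_{\ell^2}.
\end{equation}
Since $\form$ is positive definite, $\form(x)\geq c|x|^k$ for some $c>0$.
Take $N=\lceil(\lambda/c)^{1/k}\rceil$, which is comparable to $\lambda^{1/k}$.
Every solution of $\form(x)=\lambda$ has $|x|\le N$, and the theorem follows.
\end{proof}

\begin{remark}
Estimate \eqref{eq:box} does not use definiteness, and in this generality the threshold for $p$ cannot be lowered when $k=2$.
Indeed, let $d=2m\geq6$, $\form(x)=\sum_{i\le m}x_ix_{m+i}$ and $\lambda=0$, and let $a$ be the indicator function of $\{1,\dots,N\}^m\times\{0\}^m$.
Then $\|E_0a\|_{L^p}\gtrsim N^{\frac d4-\frac d{2p}}\|a\|_{\ell^2}$, so \eqref{eq:box} fails for $p<\frac{2d}{d-4}=2+\frac4{\kappa-2}$.
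\end{remark}

% ---
\section{Proof of Theorem~\ref{theorem:levelsets}}\label{section:proof}
% ---

Put $n:=d(k-1)$.
For $h=(h_1,\dots,h_{k-1})\in(\C^d)^{k-1}=\C^n$, define
\[
\Gamma(h):=\partial_{h_1}\cdots\partial_{h_{k-1}}\nabla\form\in\C^d.
\]
As $\form$ has degree $k$, this vector depends only on $h$.
It is multilinear in $h_1,\dots,h_{k-1}$ with integer coefficients, and $\Gamma(x,\dots,x)=(k-1)!\,\nabla\form(x)$.

We need three lemmas.
The first bounds $M(\alpha)$ by the number of solutions to a Diophantine inequality.
The second will shrink this inequality until, for most $\alpha$, it forces $\Gamma(h)=0$.
The third counts the solutions of that equation.

\begin{lemma}[Weyl differencing]\label{lemma:Weyl}
For every $\alpha$,
\[
M(\alpha)^{2^{k-1}}\le N^{-n}\,\#\{h\in\Z^n:|h|\le N,\ \|\alpha\Gamma(h)\|\le\eta\}.
\]
\end{lemma}

\begin{lemma}[Davenport's shrinking lemma]\label{lemma:shrink}
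For a real symmetric $d\times d$ matrix $L$ and $A,\rho>0$, let
\[
R(A,\rho):=\#\{x\in\Z^d:|x|\le A,\ \|Lx\|\le\rho\}.
\]
If $2dA\rho<1$ and $0<t\le1$, then $R(A,\rho)\lesssim t^{-d}R(tA,t\rho)$, with a constant depending only on $d$.
\end{lemma}

\begin{lemma}[Birch]\label{lemma:count}
For $H\geq1$ we have $\#\{h\in\Z^n:|h|\le H,\ \Gamma(h)=0\}\lesssim H^{n-B}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma:Weyl}]
Fix $\xi$, and let $u_1',\dots,u_{k-1}'$ be further independent uniform elements of $\{1,\dots,N\}^d$.
Define
\[
g_0(x):=\alpha\form(x)+x\cdot\xi,\qquad
g_j(x):=g_{j-1}(x+u_j)-g_{j-1}(x+u_j')\quad(1\le j\le k-1).
\]
Put $z_j:=y+u_{j+1}+\dots+u_{k-1}$, so that $S_\alpha(\xi)=\E\,e(g_0(z_0))$ and $z_{k-1}=y$.
Since $u_j$ and $u_j'$ are independent of the pair $(g_{j-1},z_j)$, the Cauchy--Schwarz inequality gives
\[
\bigl|\E\,e(g_{j-1}(z_{j-1}))\bigr|^2
\le\E\,\bigl|\E_{u_j}e(g_{j-1}(z_j+u_j))\bigr|^2
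=\E\,e(g_j(z_j)).
\]
Therefore $|S_\alpha(\xi)|^{2^{k-1}}\le\E\,e(g_{k-1}(y))$.

Let $h_j:=u_j-u_j'$.
By induction, $g_j$ equals $\alpha\,\partial_{h_1}\cdots\partial_{h_j}\form$ plus terms of degree less than $k-j$.
In particular $g_{k-1}(y)=\alpha\Gamma(h)\cdot y+g_{k-1}(0)$.
Averaging first over $y$ and using \eqref{eq:fejer}, we see that $\E\,e(g_{k-1}(y))$ is at most the probability that $\|\alpha\Gamma(h)\|\le\eta$.
Finally, $|h|\le N$, and $h$ takes each value with probability at most $N^{-n}$.
\end{proof}

The bound $\dim U\le d$ in the next proof is Bernert's observation \cite[Section~6]{Bernert}.
He concludes by sorting into residue classes modulo a prime, where we use a covering.

\begin{proof}[Proof of Lemma~\ref{lemma:shrink}]
For each $x$ counted by $R(A,\rho)$, write $Lx=m_x+r_x$ with $m_x\in\Z^d$ and $|r_x|\le\rho$.
For two such points $x$ and $x'$, the symmetry of $L$ gives
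\[
x\cdot r_{x'}-x'\cdot r_x=x'\cdot m_x-x\cdot m_{x'}.
\]
The right side is an integer and the left side has modulus at most $2dA\rho<1$, so both vanish.
Let $U\subset\R^{2d}$ be the span of the vectors $v_x:=(x/A,r_x/\rho)\in[-1,1]^{2d}$.
We have shown that $U$ is orthogonal to its image under the isometry $(b,b')\mapsto(b',-b)$ of $\R^d\times\R^d$.
Hence $\dim U\le d$, and $U\cap[-1,1]^{2d}$ can be covered by $O_d(t^{-d})$ sets of diameter at most $t$.
If $v_x$ and $v_{x'}$ lie in the same set, then $|x-x'|\le tA$ and $\|L(x-x')\|\le|r_x-r_{x'}|\le t\rho$.
So each set contains $v_x$ for at most $R(tA,t\rho)$ points $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:count}]
Let $Z:=\{h\in\C^n:\Gamma(h)=0\}$ and $s:=\dim Z$.
The diagonal $D:=\{(x,\dots,x):x\in\C^d\}$ meets $Z$ in a copy of $\{\nabla\form=0\}$, which has dimension $d-B$.
Since $Z$ is a cone, each of its irreducible components meets $D$ at the origin.
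Irreducible varieties $X,Y\subset\C^n$ which meet satisfy $\dim(X\cap Y)\geq\dim X+\dim Y-n$; see \cite[Proposition~I.7.1]{Hartshorne}.
Thus $d-B\geq s+d-n$, that is, $s\le n-B$.

By Noether normalization over the infinite field $\Q$ \cite[Chapter~5, Exercise~16]{AM}, there are linear forms $\ell_1,\dots,\ell_s$ with integer coefficients such that each coordinate function on $Z$ satisfies a monic polynomial equation over $\Q[\ell_1,\dots,\ell_s]$.
So the vector $(\ell_1(h),\dots,\ell_s(h))$ determines $h\in Z$ up to $O(1)$ possibilities.
On integer points with $|h|\le H$, this vector takes $O(H^s)$ values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:levelsets}]
Identify $\T$ with $[0,1)$.
Let $1\le H\le N$ be real and put $t:=H/N$.
For $0\le j\le k-1$, let $R_j$ be the number of $h\in\Z^n$ such that
\[
|h_i|\le H\ \text{ for }i\le j,\qquad |h_i|\le N\ \text{ for }i>j,\qquad\|\alpha\Gamma(h)\|\le t^j\eta.
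\]
When the $h_i$ with $i\neq j$ are fixed, the linear map $h_j\mapsto\alpha\Gamma(h)$ is symmetric, since its matrix is the Hessian of the quadratic form $\alpha\bigl(\prod_{i\ne j}\partial_{h_i}\bigr)\form$.
As $2dN\eta<1$, Lemma~\ref{lemma:shrink} applies with $A=N$ and $\rho=t^{j-1}\eta$.
Summing over the fixed variables gives $R_{j-1}\lesssim t^{-d}R_j$ for $1\le j\le k-1$.
By Lemma~\ref{lemma:Weyl},
\begin{equation}\label{eq:shrunk}
M(\alpha)^{2^{k-1}}\le N^{-n}R_0\lesssim H^{-n}R_{k-1}.
\end{equation}

Suppose that some $h$ counted by $R_{k-1}$ has $\Gamma(h)\neq0$.
The modulus of a non-zero coordinate of $\Gamma(h)$ is then an integer $q$ with
\[
1\le q\lesssim H^{k-1}\qquad\text{and}\qquad\|q\alpha\|\le t^{k-1}\eta\le H^{k-1}N^{-k}.
\]
For each $q$, the second condition confines $\alpha$ to a set of measure at most $2H^{k-1}N^{-k}$.
So these $\alpha$ lie in a set of measure $O(H^{2(k-1)}N^{-k})$.
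For every other $\alpha$, Lemma~\ref{lemma:count} and \eqref{eq:shrunk} give $M(\alpha)^{2^{k-1}}\lesssim H^{-B}$.
Since $B=2^{k-1}(k-1)\kappa$, there is a constant $C\geq1$, depending only on $\form$, such that
\begin{equation}\label{eq:levelset}
\meas\{\alpha:M(\alpha)>CH^{-(k-1)\kappa}\}\lesssim H^{2(k-1)}N^{-k}.
\end{equation}
If $H>N$, the right side exceeds $N^{k-2}\geq1$. Hence \eqref{eq:levelset} holds for all $H\geq1$.
Choosing $H$ so that $H^{k-1}=(C/\delta)^{1/\kappa}$ completes the proof.
\end{proof}

\end{document}
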